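# Routers for Every Global Type, with Optimal Message Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Heuvel and Pérez implement a multiparty protocol by giving each participant a *router*. Their networks are deadlock-free and follow the protocol, provided that its global type is *relative well-formed*. With $n$ participants, one exchange may cost $\Theta(n)$ extra messages. We remove the well-formedness hypothesis and determine the optimal worst-case overhead. Every global type has sequential finite-state routers in which a participant with $e$ exchanges handles $O\big((e+1)\log n/\log\log n\big)$ messages. The resulting networks are deadlock-free, complete and sound, also when implementations use interleaving and delegation. The bound is optimal, even among routers with unbounded memory, threads and delegation. Our routers resolve choices in protocol order. We show that forwarder-free routers which never wait for an irrelevant choice need overhead $\Omega(\sqrt n/\log n)$.

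## 1 Introduction

A global type describes a protocol among several participants [HYC16]. The central difficulty in implementing it without a coordinator is that a choice between two participants may determine what the others must do.

Van den Heuvel's thesis [H24, Chapters 8 and 9], following joint work with Pérez [HP22], solves this by wrapping each implementation in a router. Implementations are typed in APCP, an asynchronous session calculus with priorities [HP24], and routers pass on choices as *dependency messages*. The main theorem of that analysis concerns a relative well-formed global type $G$. It says that closed networks of routed implementations are deadlock-free and in complete and sound operational correspondence with $G$.

Two examples show the limits of this theorem. The first is a *handover protocol* $U_n$ for $m=n/2$ teams $(s_i,r_i)$, in which the team on duty names its successor:
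$$V_i = s_i!r_i\{\,j.\,V_j\,\}_{1\le j\le m},\qquad U_n=V_1 .$$
A choice inside one team decides whether another team communicates. Relative projection cannot express this. It also misses some protocols that merge-based projection accepts, a gap that [H24, Chapter 8] leaves open.

The second example is a *dispatcher* $\mu X.\,d!d'\{\,j.\;d!w_j(\mathsf{job}).\,X\,\}_{j\le n-2}$. It is relative well-formed, but each choice is sent to all the workers, including those that never get a job.

Let $e_p$ be the number of exchanges in a run in which $p$ takes part, and call the number of messages handled by its router the *load* of $p$. A decentralized implementation should bound the load in terms of $e_p$. Broadcasting choices does not do this, and neither does appointing one router as coordinator.

**Contributions.** We prove the following.

**Main Theorem.** *Let $G$ be any closed global type with $n\ge2$ participants. Let $1\le h\le n$ and $\beta=\lceil n^{1/h}\rceil$.*

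1. *$G$ has sequential finite-state routers, connected by fixed pairwise channels, whose networks with well-typed implementations are deadlock-free, complete and sound. In every run, every $p$ has load at most $19h\,e_p+32(h+\beta)$.*
2. *If routers may spawn threads and delegate channels, the same guarantees hold with load $O(h\,e_p+h+\beta)$, labels of $O(\log(n|G|))$ bits, and routers of polynomial size.*
3. *Let $4\mid n$ and let $\alpha,\kappa\ge1$ be integers. If routers for $U_n$ keep every load at most $\alpha e_p+\kappa$, then $(10\alpha\kappa)^{18\alpha}\ge n/4$.*

For $h=\lceil 2\log n/\log\log n\rceil$ we have $\beta\le\lceil\sqrt{\log n}\,\rceil$. Hence the least $c$ for which every global type admits load $c\,(e_p+1)$ is
$$c=\Theta(\log n/\log\log n).$$
For constant $h$ the load is $O(e_p)$ plus a start-up term, and item 3 shows that this term must be polynomial in $n$.

Our setting differs from that of [H24] in three ways.

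- An implementation is told what to do next, rather than each choice on which it depends. The latter interface can by itself contain $\Theta(n)$ labels per exchange.
- Implementations are typed, but routers are verified directly instead of being typed by relative types.
- Choices are resolved in protocol order, even when they are independent. Theorem 5.2 shows that avoiding all such waiting has a polynomial price.

**Outline.** Section 2 presents the calculus. Section 3 defines router systems and proves their networks correct. Section 4 constructs the routers, and Section 5 proves the lower bounds. Sections 6 and 7 discuss related work and conclude.

## 2 APCP with Priorities on Alternatives

**Syntax.** We use the processes of APCP, with recursion given by definitions $X(\tilde x):=P$:
$$P::=x[a,b]\mid x(y,z);P\mid x[b]\triangleleft\ell\mid x(z)\triangleright\{\ell:P_\ell\}_{\ell\in I}\mid(\nu xy)P\mid (P\,|\,P)\mid \mathbf 0\mid x\leftrightarrow y\mid X\langle\tilde y\rangle .$$
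Sends and selections are *outputs*, receives and branches are *inputs*, and $x$ is their *subject*. The restriction $(\nu xy)$ creates a channel whose ends $x$ and $y$ are *co-names*. Outputs, inputs, forwarders and calls are *threads*. We abbreviate
$$x\triangleleft\ell\cdot P:=(\nu bx')(x[b]\triangleleft\ell\,|\,P\{x'/x\}),\qquad x\langle a\rangle\cdot P:=(\nu bx')(x[a,b]\,|\,P\{x'/x\}).$$
In $x(y);P$ and $x\triangleright\{\dots\}$, the received continuation is again called $x$.

**Operational semantics.** Structural congruence $\equiv$ has the usual laws for renaming, parallel composition and restriction. Forwarders are symmetric, and $(\nu xy)\mathbf 0\equiv\mathbf 0\equiv(\nu xy)\,x\leftrightarrow y$. Thus every process is a parallel composition of threads under restrictions. Reduction is closed under $\equiv$, restriction and parallel composition, and has the axioms
$$\begin{aligned}
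(\nu xy)(x[a,b]\,|\,y(u,z);P)&\to P\{a/u,b/z\},\\
(\nu xy)(x[b]\triangleleft\ell\,|\,y(z)\triangleright\{\ell':P_{\ell'}\}_{\ell'\in I})&\to P_\ell\{b/z\}&&(\ell\in I),\\
(\nu xy)(x\leftrightarrow z\,|\,P)&\to P\{z/y\}&&(z\ne y),\\
X\langle\tilde y\rangle&\to P\{\tilde y/\tilde x\}&&(X(\tilde x):=P).
\end{aligned}$$
The first two are *communications*. A step *consumes* one or two threads and *creates* the threads of the continuation or body.

All our processes are *affine*: parallel components share no name, no output, forwarder or call repeats a name, and the subject of an input does not occur in its continuation. Reduction preserves this. The following property is standard for linear channels [KPT99].

**Lemma 2.1 (Confluence).** *If $P\to^kP_1$ and $P\to^*P_2$, there is $P_3$ such that $P_1\to^*P_3$ and $P_2$ reduces to $P_3$ in at most $k$ steps.*

*Proof.* It suffices to show that two steps from $P$ have congruent results or can be joined in one step each. Different communications and unfoldings consume disjoint threads, so they commute. A forwarder step merges two channels on which no communication is enabled, so it commutes with these steps. The two ways of eliminating one forwarder agree up to renaming. Eliminations of two forwarders commute, unless the two form a cycle, in which case either step removes both. ∎

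**Type system.** A participant may have to wait for a time that it does not know in advance. We therefore attach a priority $o\in\mathbb N$ to each alternative of a choice. Types are possibly infinite trees:
$$A::=\bullet\mid A\otimes^oA\mid A\mathbin{⅋}^oA\mid\oplus\{\ell_j^{\,o_j}:A_j\}_{j\in J}\mid\&\{\ell_j^{\,o_j}:A_j\}_{j\in J}.$$
The nonempty set $J$ may be infinite, and several alternatives may have the same label. Duality $\overline A$ exchanges $\otimes$ with $⅋$ and $\oplus$ with $\&$ throughout, keeping priorities. The priority $\mathrm{pr}(A)$ is the least priority at the root of $A$. We put $\mathrm{pr}(\bullet)=\omega$, and $\mathrm{pr}(\Gamma)$ is the minimum over a context $\Gamma$ ($\omega$ if it is empty). The rules are
$$\frac{o<\mathrm{pr}(A),\mathrm{pr}(B)}{\vdash x[a,b]::x{:}A\otimes^oB,\,a{:}\overline A,\,b{:}\overline B}\qquad
\frac{\vdash P::\Gamma,y{:}A,z{:}B\qquad o<\mathrm{pr}(\Gamma)}{\vdash x(y,z);P::\Gamma,\,x{:}A\mathbin{⅋}^oB}$$

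$$\frac{k\in J\qquad o_k<\mathrm{pr}(A_k)}{\vdash x[b]\triangleleft\ell_k::x{:}\oplus\{\ell_j^{o_j}{:}A_j\}_{J},\,b{:}\overline{A_k}}\qquad
\frac{I=\{\ell_j\}_{j\in J}\qquad\forall j.\ \ \vdash P_{\ell_j}::\Gamma,z{:}A_j\ \text{ and }\ o_j<\mathrm{pr}(\Gamma)}{\vdash x(z)\triangleright\{\ell:P_\ell\}_{I}::\Gamma,\,x{:}\&\{\ell_j^{o_j}{:}A_j\}_J}$$

$$\frac{\vdash P::\Gamma\quad\vdash Q::\Delta}{\vdash P\,|\,Q::\Gamma,\Delta}\qquad
\frac{\vdash P::\Gamma,x{:}A,y{:}\overline A}{\vdash(\nu xy)P::\Gamma}\qquad
\frac{\vdash P::\Gamma}{\vdash P::\Gamma,x{:}\bullet}\qquad
\frac{X(\tilde x):=P\quad\vdash P\{\tilde y/\tilde x\}::\tilde y{:}\tilde A}{\vdash X\langle\tilde y\rangle::\tilde y{:}\tilde A}$$
together with $\vdash\mathbf 0::\emptyset$ and $\vdash x\leftrightarrow y::x{:}\overline A,y{:}A$.

Derivations may be infinite. Along every infinite branch, the priorities of the contexts of the calls must tend to $\omega$. This condition replaces APCP's lifting of priorities at recursion. Typed processes are affine.

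**Lemma 2.2 (Type Preservation).** *If $\vdash P::\Gamma$ and $P\equiv Q$ or $P\to Q$, then $\vdash Q::\Gamma$.*

*Proof.* Congruence rearranges the rules for parallel composition, restriction and $\bullet$. In a communication the subjects have dual types, so a renamed premise of the input types the reduct. For a branch, this is the premise whose index $k$ types the selection. A forwarder step renames a derivation, and an unfolding removes one rule. Each infinite branch of the new derivation shares a tail with an old one. ∎

**Lemma 2.3 (Responsiveness).**

1. *Let $\vdash Q::\Gamma,x{:}A$, where $A$ is a $\otimes$- or $\oplus$-type whose root priorities all equal $o$. Suppose that each type in $\Gamma$ is a $\&$-type with some alternative of priority greater than $o$. Then $Q$ reduces to a process with an output thread on $x$.*
2. *If $\vdash Q::\emptyset$ and $Q$ is irreducible, then $Q\equiv\mathbf 0$.*

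*Proof.* (1) A call is *idle* if its context has priority greater than $o$. Cut each derivation at its idle calls. What remains has no infinite branch, so it has an ordinal height. Any step other than the unfolding of an idle call replaces threads by finitely many threads of smaller height. By the multiset ordering, such steps lead from $Q$ to some $Q'$ that admits no further such step.

In $Q'$, every free or top-level bound name of type other than $\bullet$ is in the context of exactly one thread. Call such a name $y$ *blocked* if it is $x$ or is bound, if $\mathrm{pr}(y)\le o$, and if it is not the subject of its thread $T$. We show that each blocked name yields one of smaller priority. Then there are none, so $x$ is the subject of an output.

The thread $T$ is not a call, because it would not be idle. It is not a forwarder either: a forwarder with a bound name reduces or vanishes, and no type in $\Gamma$ is dual to $A$. So $T$ has a subject $u\ne y$.

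If $T$ is an output, then $u$ has an output type and $\mathrm{pr}(u)<\mathrm{pr}(y)$. If $T$ is an input, then all root priorities of $u$ are below $\mathrm{pr}(y)\le o$. In both cases $u$ is neither $x$ nor a name of $\Gamma$, so it is bound. Its co-name is not a subject, since that would give a redex. Hence the co-name is blocked and has smaller priority.

(2) Any thread of $Q$ is an input or output with a bound subject. The co-name of that subject would start the same infinite descent. ∎

## 3 Global Types and Networks of Routed Implementations

**Global types.** We consider all closed, contractive types
$$G::=s!r\{\ell\langle S_\ell\rangle.G_\ell\}_{\ell\in I}\mid\mu X.G\mid X\mid\mathsf{end}\qquad(s\neq r),$$
viewed as finite rooted graphs. A node $v\ne\mathsf{end}$ has a sender $s(v)$, a recipient $r(v)$, and a successor $v\ell$ for each label in a nonempty set $I(v)$. We write $\mathrm{prt}(v)$ for the participants of the nodes reachable from $v$.

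A *path* $\pi$ of length $t$ visits nodes $v_0,\dots,v_t$, starting at the root, and $\pi\ell$ is its extension by $\ell$. Let $e_p(\pi)$ be the number of $i<t$ with $p\in\{s(v_i),r(v_i)\}$.

**Types for implementations.** For each $v$, $\ell$ and time $t$, fix a session type $M(v,\ell,t)$ of priority at least $5t+5$ by annotating the payload type $S_\ell$. Basic types become $\bullet$. The sender at $v$ has type
$$C(v,t)=\oplus\{\ell^{\,5t+1}:M(v,\ell,t)\otimes^{5t+2}L_{s(v)}(v\ell,t+1)\}_{\ell\in I(v)} .$$
The type $L_p(v,t)$ is $\bullet$ if $p\notin\mathrm{prt}(v)$, and otherwise a $\&$-type. To obtain its alternatives, follow each walk from $v$ to its first node $w$ at which $p$ sends, receives, or is not in $\mathrm{prt}(w)$. Let $u$ be $t$ plus the length of this walk. The three cases contribute, respectively,

- $w^{\,5u}:C(w,u)$, which we call a *prompt*;
- $(w,\ell)^{\,5u+3}:\overline{M(w,\ell,u)}\mathbin{⅋}^{5u+4}L_p(w\ell,u+1)$, for each $\ell\in I(w)$;
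- $\mathsf{done}^{\,5u}:\bullet$.

These types are defined for every $G$, and each has finitely many labels.

For a path $\pi$ of length $t$, the context $\Gamma_\pi$ has a name $x_p$ for each $p\in\mathrm{prt}(v_t)$. The sender of $v_t$ has type $C(v_t,t)$. Any other $p$ has type $L_p(v_i,i)$, where $i\le t$ is least such that $p$ takes no part in $v_i,\dots,v_{t-1}$.

An *implementation* at $\pi$ is any $Q$ with $\vdash Q::\Gamma_\pi$. It comprises the processes of all participants. These may interleave roles, share private channels, and delegate.

**Example 3.1.** For basic payloads, choose a label $\ell_w$ at each node. Put $X_{p,v}(x):=\mathbf 0$ if $p\notin\mathrm{prt}(v)$, and otherwise
$$X_{p,v}(x):=x\triangleright\{\,w:x\triangleleft\ell_w\cdot(\nu aa')\,x\langle a\rangle\cdot X_{p,w\ell_w}\langle x\rangle,\ \ (w,\ell):x(a);X_{p,w\ell}\langle x\rangle,\ \ \mathsf{done}:\mathbf 0\,\},$$
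with one branch for each label of $L_p(v,t)$. This has type $L_p(v,t)$ for all $t$. By unrolling the definitions, we can make the implementation follow any given path.

**Example 3.2 (Interleaving and Delegation).** Consider $p!q(1\langle !\mathsf{int}.\mathsf{end}\rangle).\,r!r'(2\langle\mathsf{int}\rangle).\,p!q(3).\,\mathsf{end}$ from [H24, Chapter 9]. One process plays $p$ and $r'$. It sends a channel to $q$, receives the integer from $r$, and passes it along that channel. Give the channel priority 10. The inputs of $r'$ have priorities 8 and 9, and the last branch of $q$ has priority 13, so the side conditions hold.

**Router systems.** Every thread is located at a *site*, which is a participant. Threads created by an input or a call stay at its site. A communication between two different sites is *charged* to both. A forwarder step is charged to its site, unless one of the two channels it joins is internal to that site. The routers we construct have no forwarders, so their charged steps are exactly the messages between routers.

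Fix a node $v$ with sender $s$ and recipient $r$, and a label $\ell$. Put $v'=v\ell$ and $F=\mathrm{prt}(v)\setminus(\mathrm{prt}(v')\cup\{s,r\})$. The routers use a name $z_p$ to talk to the implementation of $p$. Define
$$\begin{aligned}
\mathsf{In}_\ell[H]&:=(\nu xy)(\nu bb')\big(x[b]\triangleleft\ell\ |\ b'[a,z_s]\ |\ H\{y/z_s\}\big),\\
\mathsf{Out}_\ell[H]&:=z_r\triangleleft(v,\ell)\cdot z_r\langle a\rangle\cdot(z_p\triangleleft\mathsf{done}\,\cdot)_{p\in F}\ z_{s(v')}\triangleleft v'\cdot H,
\end{aligned}$$
omitting the last selection if $v'=\mathsf{end}$. The first context supplies the label and a payload $a$. The second delivers them and prompts the next sender.

**Definition 3.3 (Router System).** A *router system* for $G$ assigns a located process $H_\pi$ to each path $\pi$. If $v$ is the last node of $\pi$, we require the following.

1. The free names of $H_\pi$ are among the $z_p$ with $p\in\mathrm{prt}(v)$, and $z_p$ occurs only at site $p$.
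2. If $v=\mathsf{end}$, then $H_\pi\equiv\mathbf 0$. Otherwise $H_\pi$ is an irreducible composition of inputs and outputs. Exactly one of them has a free subject, and it is a branch on $z_s$.
3. For each $\ell\in I(v)$ there is a designated reduction sequence $\mathsf{In}_\ell[H_\pi]\to^*\mathsf{Out}_\ell[H_{\pi\ell}]$, called a *round*. The displayed messages from and to a participant are located at its site.

The *load* $\mathrm{load}_p(\pi)$ is the number of steps charged to $p$ in the rounds along $\pi$. A *network* at $\pi$ is a process $(\nu x_pz_p)_{p\in\mathrm{prt}(v)}(Q\,|\,H_\pi)$, where $Q$ is an implementation at $\pi$.

**Theorem 3.4 (Correctness).** *In any router system, let $N$ be a network at a path $\pi$ with last node $v$.*

1. *(Completeness) If $v\ne\mathsf{end}$, then $N$ reduces to a network at $\pi\ell$ for some $\ell\in I(v)$. The reduction consists of steps of the implementation, which emit $\ell$ and a payload, followed by the round for $\ell$.*
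2. *(Soundness) If $N\to^*P$, then $P$ reduces to a network at $\pi$ or at an extension of $\pi$.*
3. *(Deadlock-freedom) If $N\to^*P$, then $P\equiv\mathbf 0$ or $P$ can reduce.*

*Proof.* (1) Let $\pi$ have length $t$. For $p\in\mathrm{prt}(v)\setminus\{s\}$, continue $\pi$ to a first node involving $p$. This gives an alternative of priority at least $5t+3$ in the type of $x_p$. So Lemma 2.3 applies with $o=5t+1$, and yields an output $x_s[b]\triangleleft\ell$.

The name $b$ has a $⅋$-type, so it is bound. The rest of the implementation is typed with the co-name $b'$ in place of $x_s$, at type $M(v,\ell,t)\otimes^{5t+2}L_s(v',t+1)$. A second application of the lemma yields an output $b'[a,c]$. The name $c$ has type $\bullet$ or a $\oplus$-type, so it too is bound. Rename it $z_s$ and its co-name $x_s$. The network now contains $\mathsf{In}_\ell[H_\pi]$, which reduces to $\mathsf{Out}_\ell[H_{\pi\ell}]$.

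Count the outputs of $\mathsf{Out}_\ell$, and the restrictions of used or finished channels, as part of the new implementation. The selection for $r$ is typed by its alternative with $u=t$. The other selections are typed by their alternatives with $u=t+1$. These alternatives exist, because suffixes of $\pi$ and $\pi\ell$ are the required walks. The payload keeps its type. Each output has smaller priority than its objects, by the definitions of $C$, $L_p$ and $M$. The resulting context is $\Gamma_{\pi\ell}$.

(2) We first show that after a single step $N\to N_1$, the process $N_1$ reduces to a network $N'$.

If the step is internal to $Q$, take $N'=N_1$, by Lemma 2.2. This covers forwarder steps. Indeed, no two types in $\Gamma_\pi$ are dual, so each forwarder has a name bound in $Q$ and can be eliminated there.

Otherwise, by condition 2, the step passes a label $\ell$ to the branch on $z_s$. This is the only possible first step of $\mathsf{In}_\ell[H_\pi]$, and it is independent of the steps that produce the payload. So the reduction in (1) can begin with it.

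Now suppose $N\to N_1\to^kP$. By Lemma 2.1, $P\to^*P'$ for some $P'$ that $N'$ reaches in at most $k$ steps. Induction on the number of steps finishes the proof.

(3) If $P$ is irreducible, it is a network by (2), and its path has reached $\mathsf{end}$ by (1). It is then a closed typed process, and Lemma 2.3(2) applies. ∎

Parts 1 and 2 give more than the existence of some step. From every reachable state, the network can reach the end of the protocol or complete a further exchange.

## 4 Synthesis of Routers

Fix $1\le h\le n$, and put $\beta=\lceil n^{1/h}\rceil\ge2$ and $D=2(h+\beta)$.

An input listens on only one channel. So an idle router must choose another router, its *guardian*, to wake it. Guardians may be idle themselves. We must keep the chains of guardians short on average, while giving each router work in proportion to its own exchanges.

### 4.1 The Schedule

A *state* consists of the following.

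- A node $v$ of $G$.
- A forest on the participants. Roots are *awake*. The others are *asleep*, and their parents are their guardians.
- Awake participants $W_0,\dots,W_{h-1}$, called *wardens* and not necessarily distinct, with counters $\gamma_j\in[0,D]$.
- A *credit* in $[0,6nD]$ for each participant.

The *weight* of a participant is the size of its subtree. If this weight is $w<n$, its *class* is $\lfloor\log_\beta w\rfloor<h$. To *release* a participant is to delete the edge to its guardian. To *wake* $p$ is to release, from the top down, every sleeping participant on the path from its root to $p$.

**Definition 4.1 (Update).** Suppose $\ell$ is chosen at $v$, with $v'$ and $F$ as before. If $v'=\mathsf{end}$, release everyone. Otherwise move to $v'$ and proceed as follows.

1. Add $6h$ to the credit of $s(v)$, truncating at $6nD$.
2. Add 1 to every counter.
3. Wake $s(v')$, $r(v')$ and the members of $F$.
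4. Repeat the following while either case applies.
   - *Appointment.* If some $\gamma_j=D$, take a participant $q$ with credit at least $D$. Deduct $D$ from its credit, wake it, and set $W_j:=q$ and $\gamma_j:=0$.
   - *Adoption.* Otherwise, take an awake $p$ that is neither a warden nor $s(v')$ nor $r(v')$. Let $j$ be its class. Make $W_j$ its guardian and add 1 to $\gamma_j$.

Ties are broken by a fixed order. To obtain the initial state, start with everyone awake, $h$ distinct wardens, zero counters and credits $6D$, and run step 4 for the root of $G$.

A *term* is the tenure of one warden in one position, up to the next appointment to that position. Only awake participants gain or lose children, so a participant's class is constant while it sleeps. After step 4, the awake participants are the wardens and the next sender and recipient.

**Lemma 4.2 (Few Appointments).** *Consider a segment of the schedule that starts at initialization or just after a step 1. Suppose it contains $T$ executions of step 2 and ends when its $K$-th appointment is due. Then $KD\le6hT+4nD$.*

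*Proof.* A participant belongs to $F$ at most once along a path. So the segment has at most $2T+n+K$ wake operations.

Consider a release that is not the first of its operation, so that the guardian was asleep when the operation began. Let $j$ be the class of the released child. The release is *light* if the guardian has at least $\beta$ children of class $j$ just before it, and *heavy* otherwise.

In a light release the guardian has weight above $\beta^{j+1}$, so its class exceeds $j$. Classes do not increase down a path. Hence an operation has at most $h-1$ light releases, in addition to its first release.

Next we count heavy releases. Fewer than $n$ edges are older than the segment. Every other edge was made in one of at most $K+h$ terms, and the edges of one term share their guardian and class. At a heavy release the term of the edge has ended, because wardens do not sleep. Moreover, fewer than $\beta$ edges of that term remain. So each term accounts for fewer than $\beta$ heavy releases.

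The number of releases is therefore at most
$$R=h(2T+n+K)+n+\beta(K+h),$$
and there are at most $R+n$ adoptions. Each appointment ends a term whose counter has reached $D$, and at most $h$ of these terms began before the segment. Thus
$$(K-h)D\le hT+R+n=3hT+(h+2)n+h\beta+KD/2 .$$
It follows that $KD\le6hT+2hD+2(h+2)n+2h\beta\le6hT+4nD$. ∎

**Lemma 4.3 (Totality).** *An appointment always finds a participant with enough credit, and step 4 terminates.*

*Proof.* When an appointment is due, consider the segment since the last truncation, or since initialization if there was none. The total credit at its start was at least $6nD$. By Lemma 4.2, it is now at least
$$6nD+6h(T-1)-(K-1)D\ \ge\ 2nD+D-6h\ \ge\ nD,$$
using $6h\le3D$ and $n\ge2$. So some participant has credit at least $D$. Within one execution of step 4, Lemma 4.2 bounds the number of appointments, and there are at most $n$ consecutive adoptions. ∎

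### 4.2 Finite-state Routers

For a state $\sigma$ and a label $\ell$, let $\sigma'$ be the updated state. Let $Z$ be the set of participants that are asleep in $\sigma$ and are released at least once during the update. The $\sigma$-guardian of a member of $Z$ is awake in $\sigma$ or belongs to $Z$.

Each ordered pair $(p,q)$ has a channel with ends $c_{pq}$ at $p$ and $d_{pq}$ at $q$. All identifiers for $p$ take its channel ends and $z_p$ as parameters. If $\sigma$ has node $v$, sender $s$ and recipient $r$, the awake routers are
$$\begin{aligned}
\mathsf{Up}_s^\sigma&:=z_s\triangleright\{\ell:(c_{sq}\triangleleft\ell\,\cdot)_{q\ne s\text{ awake}}\ z_s(a);c_{sr}\langle a\rangle\cdot\mathsf{Next}_s^{\sigma,\ell}\}_{\ell\in I(v)},\\
\mathsf{Up}_r^\sigma&:=d_{sr}\triangleright\{\ell:z_r\triangleleft(v,\ell)\cdot d_{sr}(a);z_r\langle a\rangle\cdot\mathsf{Next}_r^{\sigma,\ell}\}_{\ell\in I(v)},\\
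\mathsf{Up}_p^\sigma&:=d_{sp}\triangleright\{\ell:\mathsf{Next}_p^{\sigma,\ell}\}_{\ell\in I(v)}\qquad(p\ne s,r).
\end{aligned}$$
A router asleep under guardian $g$ is
$$\mathsf{Sleep}_p^g:=d_{gp}\triangleright\{(\sigma,\ell):\mathsf{Next}_p^{\sigma,\ell}\},$$
with a branch for each reachable pair in which $p\in Z$ and $g$ is the guardian of $p$. The process $\mathsf{Next}_p^{\sigma,\ell}$ does three things.

1. It selects $(\sigma,\ell)$ on $c_{pq}$ for each $\sigma$-child $q$ of $p$ that lies in $Z$.
2. On $z_p$, it selects $\mathsf{done}$ if $p\in F$, and $v'$ if $p=s(v')$.
3. It stops if $v'=\mathsf{end}$. Otherwise it calls $\mathsf{Up}_p^{\sigma'}$ if $p$ is awake in $\sigma'$, and $\mathsf{Sleep}_p^{g'}$ if its new guardian is $g'$. When $p\notin\mathrm{prt}(v')$, it passes a fresh dummy name for $z_p$.

There are finitely many states, hence finitely many definitions. Adoption needs no message, since a guardian learns its children from the state whenever it has to act.

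**Theorem 4.4 (Finite-state Routers).** *These routers form a router system for $G$, and $\mathrm{load}_p(\pi)\le19h\,e_p(\pi)+32(h+\beta)$.*

*Proof.* Let $H_\pi$ be the composition of the bodies of the routers for the state $\sigma$ reached along $\pi$, or $\mathbf 0$ at $\mathsf{end}$. Conditions 1 and 2 of Definition 3.3 are immediate.

In $\mathsf{In}_\ell[H_\pi]$, the sender passes $\ell$ to the other awake routers and $a$ to $r$. The pair $(\sigma,\ell)$ then travels down the forest of $\sigma$ to exactly the members of $Z$. Each of these messages is the next one that its recipient expects, so none is left over. All these routers compute the same $\sigma'$ and take their places in it. Every other router is asleep in $\sigma'$ under an unchanged guardian. The outputs on the $z_p$ are those of $\mathsf{Out}_\ell$. This proves condition 3.

Now fix $p$ and write $e=e_p(\pi)$. It serves at most one initial term and pays $D$ for each further one. So it serves $\tau\le7+6he/D$ terms. Its messages are of three kinds.

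- *Labels and payloads of its own exchanges.* There are at most $(h+2)e$.
- *Other labels received as a warden, and wake-up messages sent.* Each corresponds to a distinct increment of a counter during one of its terms, except for a label in a final round. There are at most $D\tau+1$.
- *Wake-up messages received.* Each corresponds to a release of $p$. At most $D\tau$ releases are followed, in the same operation, by the release of a child of $p$. In the others, $p$ is the next sender or recipient (at most $e+1$ times), is appointed (at most $\tau$ times), lies in $F$ (at most once), or the protocol ends.

Since $6h/D\le3$, the total is at most
$$(h+3)e+(2D+1)\tau+4\ \le\ (13h+6)e+14D+11\ \le\ 19he+32(h+\beta).\qquad∎$$

### 4.3 Routers with Short Labels

A wake-up message above contains a whole forest. Delegation lets us avoid this. We adapt the tree with retiring nodes of Wattenhofer and Widmayer [WW98], adding a supply of replacements that lets it serve arbitrary runs.

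**Theorem 4.5 (Short Labels).** *$G$ has a router system with load $O(h\,e_p+h+\beta)$, labels of $O(\log(n|G|))$ bits, and definitions of size polynomial in $n$ and $|G|$.*

*Proof.* Take a tree of height at most $h$ whose leaves are the participants and whose inner vertices have between 2 and $\beta$ children. Each edge is a channel and each vertex is run by a thread. Leaf $p$ runs at site $p$ and holds $z_p$. The fewer than $n$ inner threads, called *relays*, start at distinct sites. There is also a list of *spare* threads, each waiting on a channel from its predecessor. The sending end for the first spare is the *head*.

Between rounds, the leaf of the current sender holds a *token*, which includes the head, and waits for its implementation. Every other vertex waits on its edge towards the token.

In a round, the sender reads $\ell$ and $a$. It then creates spares at its own site and links them in front of the list, so that after $k$ rounds as sender it has created $\lfloor4hk/\beta\rfloor$ of them. For this it stores $k\bmod\beta$.

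The token then makes *trips* to $r$, to each member of $F$, and to $s(v')$. Each destination emits its part of $\mathsf{Out}_\ell$. A hop takes at most three messages: the label $(v,\ell,\text{destination})$, the head, and, on the first trip, the payload. A vertex that passes the token then waits on the edge it used, which preserves the invariant.

On its $\beta$-th visit a relay retires. It sends along the head its vertex and the token's label, the payload if present, and its at most $\beta+1$ edges. The first spare takes over with zero visits, and its link to the next spare becomes the head. If $v'=\mathsf{end}$, the last trip is replaced by a stop label that spreads through the tree and the list.

Initially each site has $\lceil2h/\beta\rceil+1$ spares. In $t$ rounds there are at most $2t+n$ trips, each visiting fewer than $2h$ relays. So there are at most $(4ht+2hn)/\beta$ retirements. More spares than this have been provided by the time the token moves in round $t$, so the list never empties. Hence the rounds are as Definition 3.3 requires.

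Site $p$ hosts at most $3+(2h+4he_p)/\beta$ relays and spares in total. Each handles $O(\beta)$ messages in its lifetime, and the leaf handles $O(e_p+1)$. The control state of a thread consists of a vertex, a direction, a counter below $\beta$ and a token label. This gives the size bounds. ∎

Theorems 3.4, 4.4 and 4.5 prove items 1 and 2 of the Main Theorem.

## 5 Lower Bounds

### 5.1 The Overhead Is Optimal

We test routers for $U_n$, with basic payloads, by placing a *tester* at each site. The tester of $r_i$ receives forever. The tester of $s_i$ waits for a prompt and then becomes an inert *choice thread*. We may consume that thread by making it select any $j$, send a payload, and wait for the next prompt. The tester of $s_1$ starts at its choice.

A located affine process *serves* $U_n$ if its closed composition with the testers can be run along every path as follows. Initially, and after each choice, it reduces to an irreducible state in which exactly the tester of the current sender is at its choice. Loads are counted along these reductions.

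Every router system for $U_n$ serves it with the same loads, since communication with the testers is local. No limit is placed on memory, labels, threads or delegation.

**Theorem 5.1 (Optimality).** *Let $4\mid n$ and let $\alpha,\kappa\ge1$ be integers. If a process serves $U_n$ with $\mathrm{load}_p\le\alpha e_p+\kappa$ along every path, then $(10\alpha\kappa)^{18\alpha}\ge n/4$.*

*Proof.* We may assume $n\ge8$. Consider the irreducible state after a path that ends at $V_i$ and contains no node more than $\kappa$ times.

*The waiting tree.* The *parent* of an input or output thread is the thread holding the co-name of its subject. Since the state is irreducible, a thread can be consumed only after its parent has been. For $j\ne i$, the tester of $s_j$ is consumed if we choose $j$. So its chain of parents is finite and ends at the choice thread. These chains form a tree. A link of this tree *leaves* site $p$ if the parent is at $p$ and the child is elsewhere.

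*The cost of a link.* Take a link leaving $p$, and follow the co-name of the child's subject. By the time the child is consumed, that name has been used by a thread at $p$ to communicate with the child, or sent from $p$ to another site, or joined by a forwarder at $p$ to a channel that is not internal to $p$. A forwarder to an internal channel only replaces it by another name at $p$, which we follow instead. Each of the three kinds of step is charged to $p$ and disposes of at most three such names. So consuming the children of $k$ links leaving $p$ costs $p$ at least $k/3$.

*Few links leave a site.* Extend the path by visiting every other node once. This consumes the whole tree and gives $e_p\le\kappa+1$ for all $p$. Hence at most $3(\alpha(\kappa+1)+\kappa)\le9\alpha\kappa$ links leave any site. Consequently, chains with at most $d$ changes of site lead from the choice thread to at most $(10\alpha\kappa)^d$ sites.

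*An expensive path.* We build a path of length $t=\kappa n/4$. Before each choice, at least $m/2=n/4$ nodes have occurred fewer than $\kappa$ times. Among them is some $V_j$, other than the current node, whose chain changes site at least
$$d_0=\frac{\log(n/4)}{\log(10\alpha\kappa)}$$
times. Choose $j$. The whole chain is consumed, so the sum of the loads grows by at least $d_0/3$. After $t$ choices,
$$t\,d_0/3\ \le\ \sum_p(\alpha e_p+\kappa)\ =\ (2\alpha+4)\,t .$$
Thus $d_0\le18\alpha$. ∎

This is item 3 of the Main Theorem.

### 5.2 The Price of Never Waiting

Let $m\ge2$ and $k=\lceil2\log_2m\rceil+1$. Choose sets $B_1,\dots,B_m\subseteq\{1,\dots,m\}$ of total size at least $m^2/2$ such that no $k$ of them share $k$ elements. Uniformly random sets have the first property with probability at least $1/2$. They violate the second with probability at most $m^{2k}2^{-k^2}<1/2$. So such sets exist.

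Define a global type $E_n$ with $n=4m$ participants. For $i=1,\dots,m$ in turn, $c_i$ sends $\mathsf{yes}$ or $\mathsf{no}$ to $c_i'$. After $\mathsf{yes}$, it also sends a message to each $w_j$ with $i\in B_j$. Finally, each $w_j$ sends a message to $w_j'$. This type is relative well-formed in the sense of [H24, Chapter 8]. The participant $w_j$ depends on exactly the choices in $B_j$.

We again use testers. The tester of $c_i$ selects $\mathsf{no}$ only after receiving *trigger* $i$, an output placed at its site. The tester of $w_j$ emits *goal* $j$, an output on a free name, when told that its first action is to send to $w_j'$.

Routers are *eager* if, for every set $B$ of triggers present, the system reduces to an irreducible process that contains goal $j$ exactly when $B_j\subseteq B$. One direction says that $w_j$ is not told too early. The other says that it does not wait for irrelevant choices.

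**Theorem 5.2 (Eager Routers).** *For eager routers for $E_n$ without forwarders, some participant has load $\Omega(\sqrt n/\log n)$ in the run with all triggers present. In this run, every participant has just one exchange.*

*Proof.* Give each thread a *past*. Trigger $i$ has past $\{i\}$, and the other initial threads have empty past. A created thread gets the union of the pasts of the threads consumed. Lemma 2.1 holds with these annotations, so the annotated normal form is unique.

Goal $j$ has past exactly $B_j$. Running first with only the triggers in $B_j$ shows that its past $B$ is contained in $B_j$. Conversely, the steps that consume only threads with past inside $B$ form a run that produces goal $j$ from the triggers in $B$. Hence $B_j\subseteq B$.

Let $\Lambda$ be the maximum load, and take $i\in B_j$ with $|B_j|\ge k$. There is a chain of threads from trigger $i$ to goal $j$, each created by a step that consumes the previous one. Let $p$ be the site of the first thread on it whose past has at least $k$ elements. Assign the pair $(i,j)$ to $p$, and consider the maximal stretch of the chain at $p$ around that thread.

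Either the stretch starts at the trigger, and $p=c_i$, or it is entered by a message whose past contains $i$ and has fewer than $k$ elements. For a given $p$, this allows at most $1+k\Lambda$ values of $i$.

Likewise, either the stretch ends at the goal, and $p=w_j$, or it is left by a message whose past is a subset of $B_j$ with at least $k$ elements. Such a past lies in fewer than $k$ of the sets. This allows at most $1+k\Lambda$ values of $j$.

There are at least $m^2/2-mk$ pairs, so $4m(1+k\Lambda)^2\ge m^2/2-mk$. ∎

## 6 Related Work

**Binary analyses of global types.** Routers, networks, and the form of Theorem 3.4 come from [HP22, H24]. Earlier analyses use a central medium or arbiter [CP16, CLM+16], whose load is proportional to the length of the run. Our type system is a small variant of APCP [HP24]. The descent on priorities goes back to Kobayashi [Kob06], Padovani [Pad14], and Dardha and Gay [DG18]. Priorities on alternatives serve purposes similar to Kobayashi's two levels and Padovani's polymorphism.

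**Projection and repair.** Li et al. [LSWZ23] characterize the global types that are implementable without extra messages, and Masters and Yoshida [MY26] compare many projections. Amendment makes other protocols projectable by inserting messages [LMZ13, CM23]. In [CM23], each participant affected by a choice is notified of it. HasChor broadcasts choices [SKK23], and Bates et al. confine broadcasts to subsets of the participants [BKJ+25]. On $U_n$, notifying everyone affected costs $\Omega(n)$ messages per exchange. We know of no earlier bound on a router's load in terms of its own exchanges that holds for all global types.

**Distributed algorithms.** Wattenhofer and Widmayer [WW98] prove a $\Theta(\log n/\log\log n)$ bottleneck for a counter that each processor increments once. Theorem 4.5 uses their retiring nodes and the token-directed edges of Raymond [Ray89]. Our lower bound has a different cause, namely that an input listens on a single channel. The schedule of Section 4.1 is related to path reversal [GST89], and its analysis uses a heavy/light distinction in the spirit of [ST83]. The counting in Theorem 5.2 resembles lower bounds for Boolean sums [Meh79].

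## 7 Conclusions

Every global type has deadlock-free routers that support interleaving and delegation. The optimal worst-case overhead per participant is $\Theta(\log n/\log\log n)$, and sequential finite-state routers on fixed channels attain it. Particular protocols may of course admit less.

Two questions remain open. One is whether fixed channels and short labels can be had together at this overhead. The other is how the overhead grows as routers are allowed less waiting, between our construction and the eager routers of Theorem 5.2.
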